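\documentclass{amsart}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\del}{\delta}
\newcommand{\sig}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title[Inhomogeneous LSW Model]{Global Stability and Spatial Instability for the Inhomogeneous Lifshitz-Slyozov-Wagner Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the large time behavior of the Niethammer-Otto model of Ostwald ripening, an extension of the Lifshitz-Slyozov-Wagner (LSW) model in which the mean field varies in space. The initial data are periodic, may be arbitrarily large and inhomogeneous, and have a stretched exponential or similar tail in particle size. The size distribution is proved to converge to the classical LSW profile. The distribution of volume in space is not universal. For Gaussian tails it obeys asymptotically a delay equation relating time $t$ to time $(\log t)^{3/2}$. It converges to the solution of a Poisson-Boltzmann equation for small data, and generically has no limit when the total volume is large.
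\end{abstract}

\maketitle

\section{Introduction}
The theory of Lifshitz, Slyozov and Wagner (LSW) \cite{ls,w} predicts that in Ostwald ripening the particle radii grow like $t^{1/3}$, and that their distribution approaches an explicit self-similar profile. It supposes that all particles see the same mean field, whereas in fact they communicate only over a finite distance, the screening length. Niethammer and Otto \cite{no} derived the model which replaces LSW when the system is not small compared with this length. Its well-posedness has been studied \cite{nv0}, but we know of no theorem on its large time behavior. There are reasons to doubt that the LSW prediction survives. The classical model is very sensitive to changes in its largest particles \cite{np}, and spatially uniform ripening has long been suspected of being unstable \cite{lor}. We prove for a large class of data that the prediction for the sizes is correct, and also that the instability is real.

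The closest earlier work concerns the classical model. For compactly supported data, Niethammer and Vel\'azquez \cite{nv1,nv2} proved local stability of the self-similar solutions, and Conlon and Niethammer \cite{cn} proved global stability in a time averaged sense. Conlon and Dabkowski \cite{cd1} obtained global stability for a related class of PDE by applying an idea of Yorke \cite{yorke} to a delay equation. In \cite{cd2} they extended this to LSW data which vanish like a power at the end of their support. Such data do not select the profile predicted in \cite{ls,w}. For unbounded support, bounds on the coarsening rate are proved in \cite{c}, and the approach to self-similarity is analyzed by Vel\'azquez \cite{v1,v2}. Our proofs do not rely on these results. We do borrow the Yorke type argument from \cite{cd1}, the reciprocal distance to the largest particle as a variable from \cite{cn}, and the use of the Schwarzian derivative from \cite{v1,v2}.

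Let $\T=\R^3/\mathbf{Z}^3$, and let $w(x,s,t)$ be the density at $x\in\T$ of particles whose squared radius exceeds $s$. We call $s$ the size. In suitable units the model is
\begin{gather}
\frac{\pa w}{\pa t}+\left[u(x,t)-s^{-1/2}\right]\frac{\pa w}{\pa s}=0,\quad s>0,\qquad w(x,s,0)=w_0(x,s), \label{A1}\\
-\Delta_x u+\tfrac32\left[\rho u-n\right]=0. \label{B1}
\end{gather}
The densities of number, radius and volume are
\[
n(x,t)=w(x,0,t),\qquad \rho(x,t)=\frac12\int_0^\infty s^{-1/2}w\,ds,\qquad m(x,t)=\frac32\int_0^\infty s^{1/2}w\,ds .
\]
We write $W=\int_\T w\,dx$, $N=\int_\T n\,dx$, $M=\int_\T m\,dx$ and $m_0=m(\cdot,0)$. When $w_0$ is independent of $x$ the system reduces to the classical model. We always assume that
\be\label{C1}
w_0(x,y)=\int_y^\infty \nu_0(x,y')\,dy'>0,\qquad \sup_{x,y}\,(1+y)^3\nu_0(x,y)<\infty,
\ee
with $\nu_0\ge0$ continuous. A solution consists of a continuous $u\ge0$, and the $w$ obtained from (\ref{A1}) by characteristics, such that (\ref{B1}) holds for each $t$. In $\S2$ we prove the following.

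\begin{theorem}
If (\ref{C1}) holds there is a unique solution for all $t\ge0$, and $M$ is constant. For each $t$, the function $m(\cdot,t)\in C(\T)$ depends continuously on $\nu_0$ in the weighted supremum norm of (\ref{C1}).
\end{theorem}

Our hypothesis on the tail involves continuous positive functions $q:[0,\infty)\ra\R$ and $b:\T\ra\R$. \\
{\it (a) The function $q(\cdot)$ is regularly varying at infinity, $\lim_{y\ra\infty}yq(y)=\infty$, and $\min b(\cdot)=1$. \\
(b) Uniformly for $x\in\T$ and $0\le h\le 2$,}
\[
\lim_{y\ra\infty}\frac{w_0(x,y+h/q(y))}{w_0(x,y)}=e^{-b(x)h}.
\]
The condition $\min b=1$ is only a normalization. Examples are $w_0\sim a(x)\exp[-b(x)y^\gamma]$ for any $\gamma>0$, and log-normal tails. Gaussian radii correspond to $\gamma=1$. The LSW profile is
\be\label{D1}
\Psi(R)=\frac{e^{-R/(1-R)}}{(1-R)^{5/3}(1+R/2)^{4/3}},\quad 0\le R<1,\qquad \Psi(R)=0,\quad R\ge1 .
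\ee

\begin{theorem}
Assume (\ref{C1}), (a), (b), and set $s_*(t)=(3t/4)^{2/3}$. Then as $t\ra\infty$, uniformly for $x\in\T$ and $R\ge0$,
\begin{gather*}
\frac{W(R^2s_*(t),t)}{N(t)}\ra\Psi(R),\qquad \frac{w(x,R^2s_*(t),t)}{n(x,t)}\ra\Psi(R)^{b(x)},\\
s_*(t)^{1/2}u(x,t)\ra\frac32,\qquad tN(t)\ra \frac{4M}{9\int_0^1R^2\Psi(R)\,dR}.
\end{gather*}
Moreover $m(x,t)\ra0$ uniformly on compact subsets of $\{x:b(x)>1\}$.
\end{theorem}

Thus the volume condenses onto the set where the tail is heaviest. When $b\equiv1$ its distribution is decided by the interaction. Let $G$ be the Green's function of $\T$, so $-\Delta G=\del-1$ and $\int G=0$. For $\mu\ge0$ and a positive continuous function $a(\cdot)$ we define
\be\label{E1}
\cT_a(p)=M\,\frac{a\exp[-\mu G*(p-m_0)]}{\int_\T a\exp[-\mu G*(p-m_0)]\,dx},\qquad p\in L^2(\T).
\ee
We shall see that $\cT_a$ has exactly one fixed point $m_*$. It solves the Poisson-Boltzmann equation $\Delta V=m_*-m_0$, $m_*={\rm const}\cdot ae^{\mu V}$.

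\begin{theorem}
Assume (\ref{C1}), (a), (b) with $b\equiv1$ and $\lim_{y\ra\infty}q(y)=\mu<\infty$. Suppose also that $w_0(x,y)/\int_\T w_0(x',y)\,dx'\ra a(x)>0$ uniformly as $y\ra\infty$. Then
\be\label{F1}
\lim_{t\ra\infty}\left\|m(\cdot,t)-\cT_a\big(m(\cdot,(\log t)^{3/2})\big)\right\|_\infty=0 .
\ee
If $\mu=0$ then $m(\cdot,t)\ra Ma(\cdot)$ uniformly. More generally, $m(\cdot,t)\ra m_*$ uniformly if
\be\label{G1}
\mu\,\sup\left\{\|\cT_a(p)\|_\infty:\ p\ge0,\ \textstyle\int p=M\right\}<4\pi^2 .
\ee
The inequality (\ref{G1}) holds if $\mu\|m_0\|_\infty$ is less than a positive constant depending only on $\max a/\min a$.
\end{theorem}

For large data convergence fails. Fix $\mu>0$, and let $\mathcal X$ be the set of positive continuous functions $\al$ on the compact space $\T\times[0,\infty]$, with the uniform topology. For $\al\in\mathcal X$ the data $\nu_0(x,y)=\al(x,y)e^{-\mu y}$ satisfy the hypotheses of Theorem 1.3. Writing $\langle\phi\rangle=M^{-1}\int m_*\phi$, we put
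\be\label{H1}
\kappa(\al)=\mu\sup\left\{\int_\T m_*(\phi-\langle\phi\rangle)^2dx:\ \int_\T|\nabla\phi|^2dx\le1\right\}.
\ee
If $\al$ is independent of $x$ then $\kappa=\mu M/4\pi^2$.

\begin{theorem}
The set $\{\al\in\mathcal X:\kappa(\al)>1\}$ is open, and contains every $\al$ for which $\mu M$ exceeds an absolute constant. For $\al$ in a residual subset of it, $m(\cdot,t)$ has no limit as $t\ra\infty$, even in the sense of distributions.
\end{theorem}

The number $\mu M$ is of the order of the squared ratio of the period to the screening length, for particles of size $1/\mu$. Hence uniform ripening of Gaussian data is unstable when this ratio is large, although the size distribution still converges. We do not treat compactly supported data or power tails. When $b\equiv1$ and $q(y)\ra\infty$, Theorem 1.2 applies, but we have not determined the behavior of $m$.

In $\S3$ we compare the characteristics at each point with those of the spatial average of $u$. The difficulty is that $m$ can be unbounded, and that the obvious bound on the fluctuation of the field is too weak to start a bootstrap. We overcome this by combining a one sided pointwise bound with a linearization which holds in $L^1(\T)$. In $\S4$ we prove a Liouville theorem for the classical model. It yields Theorem 1.2 in $\S5$, and Theorems 1.3 and 1.4 are proved in $\S6$.

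\section{Existence and Uniqueness}
Let $g(s)=s^{-1/2}$. For a locally bounded measurable function $u(t)\ge0$ we consider the characteristic equation
\be\label{A2}
\frac{dS}{dt}=u(t)-g(S).
\ee
Since $g$ decreases and $g(0+)=\infty$, there is for each $s\ge0$, $t>0$ a unique solution on $[0,t]$ which is positive on $[0,t)$ and equals $s$ at time $t$. We call its initial value $F(s,t)$ the {\it label} of the particle. The function $f(t)=F(0,t)$ is continuous and strictly increasing. For $y\ge f(t)$, let $S(y,t)$ be the size of the particle with label $y$. For $y>f(t)$ we have
\be\label{B2}
\La(y,t)=\frac{\pa S(y,t)}{\pa y}=\exp\left[\frac12\int_0^tS(y,t')^{-3/2}dt'\right].
\ee

\begin{lem}
The functions $S(\cdot,t)$ and $\La(\cdot,t)^{-1/2}$ are concave on $(f(t),\infty)$, and $1\le\La(y,t)\le S(y,t)/(y-f(t))$.
\end{lem}
\begin{proof}
By (\ref{B2}), $\La$ exceeds $1$ and decreases in $y$. This gives the concavity of $S$ and the inequalities. The Schwarzian derivative $\Sigma=S_{yyy}/S_y-\frac32(S_{yy}/S_y)^2$ vanishes at $t=0$ and satisfies $\pa_t\Sigma=-g'''(S)\La^2>0$. Finally $(\La^{-1/2})_{yy}=-\frac12\Sigma\La^{-1/2}$.
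\end{proof}

The next lemma says that the flow must spread out the survivors whenever particles are dying.

\begin{lem}
There is an absolute constant $c>0$ such that for $t_1<t_2$ and $y>f(t_2)$,
\[
\La(y,t_2)\ge c\,\frac{f(t_2)-f(t_1)}{[y-f(t_1)]^2}\,\min_{t_1\le t\le t_2}S(y,t).
\]
\end{lem}
\begin{proof}
Write $S=S(y,t)$, $\La=\La(y,t)$, $S_j=S(f(t_j),t)$ and $Y_j=\La/(S-S_j)$. Then
\[
\frac{dY_j}{dt}=-\La\int_0^1(1-v)\,g''\big(S+v(S_j-S)\big)\,dv .
\]
As $g''$ decreases, $Y_2-Y_1$ increases on $[0,t_1]$. Hence
\[
Y_2(t_1)\ge Y_2(0)-Y_1(0)\ge\frac{f(t_2)-f(t_1)}{[y-f(t_1)]^2}.
\]
Let $t_3$ be the first time in $[t_1,t_2]$ at which $S_2\le S/2$. Then $Y_2(t_3)\le2\La(y,t_3)/S(y,t_3)$. On $(t_1,t_3)$ we have $-dY_2/dt\le C\La S^{-5/2}=2CS^{-1}d\La/dt$. Therefore $Y_2(t_1)\le C\La(y,t_2)/\min_{[t_1,t_2]} S$.
\end{proof}

\begin{lem}
Let $S,\bar S$ solve (\ref{A2}) with fields $u,\bar u$, and put $V(t)=\int_0^t(u-\bar u)\,dt'$. \\
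(i) If $V<C_0$ and $\bar S(0)=S(0)+C_0$, then $\bar S>S$ for as long as $S$ exists. \\
(ii) If $S(t)=\bar S(t)\ge0$, then $|S(t')-\bar S(t')|\le\osc_{[t',t]}V$ for $t'<t$.
\end{lem}
\begin{proof}
The function $S-\bar S-V$ has derivative $g(\bar S)-g(S)$, which has the sign of $S-\bar S$. In case (i) it follows that $S-\bar S\le V-C_0<0$. In case (ii) we integrate from $t'$ to the next zero of $S-\bar S$.
\end{proof}

For a field $u(x,t)$ we write $S(x,y,t)$, $F(x,s,t)$ and so on. The solution of (\ref{A1}) is then $w(x,s,t)=w_0(x,F(x,s,t))$.

\begin{proof}[Proof of Theorem 1.1]
Fix $T>0$. If $u\ge0$ then $F(x,s,t)^{3/2}\le s^{3/2}+3t/2$. Hence $\rho\ge\rho_T>0$ on $\T\times[0,T]$, with $\rho_T$ independent of $u$. By the maximum principle the solution $\hat u$ of (\ref{B1}) with these $\rho,n$ satisfies $0\le\hat u\le K=\max w_0/\rho_T$. For two continuous fields with values in $[0,K]$, Lemma 2.3 gives $|F_1-F_2|\le\int_0^t\|u_1-u_2\|_\infty dt'$, and also $F_j\ge s-KT$. By (\ref{C1}) and the maximum principle again,
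\[
\|\hat u_1(t)-\hat u_2(t)\|_\infty\le C\left(\|n_1-n_2\|_\infty+\|\rho_1-\rho_2\|_\infty\right)\le C\int_0^t\|u_1-u_2\|_\infty dt' .
\]
Picard iteration gives existence and uniqueness, and Gronwall's inequality gives the continuous dependence. Since $\pa_tS^{3/2}=\frac32(uS^{1/2}-1)$, we have
\be\label{C2}
\frac{\pa m}{\pa t}=\tfrac32[\rho u-n]=\Delta u ,
\ee
so $M$ is constant.
\end{proof}

\section{Comparison with the Averaged Field}
From now on we assume (\ref{C1}), (a), (b). Constants $C,c>0$ may depend on the data, and on the arbitrarily small $\ve>0$ whenever it appears. We write $A\asymp B$ if $cB\le A\le CB$.

Let $Q(y)=\int_0^yq(y')\,dy'$. We use three standard facts about regular variation \cite[Chapter 1]{bgt}. The ratios $q(y')/q(y)$ and $Q(y')/Q(y)$ tend to $1$ when $y\ra\infty$ and $y'/y\ra1$. The function $q$ is bounded by a power of $1+y$. Since its index is at least $-1$, one has $q(y')\ge\frac12(y/y')^2q(y)$ for $y'\ge y$ large. Iterating (b) we obtain
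\be\label{A3}
\left|\log\frac{w_0(x,y)}{w_0(x,y')}-b(x)[Q(y')-Q(y)]\right|\le\ve\left(1+|Q(y')-Q(y)|\right)
\ee
for all large $y,y'$. In particular $-\log w_0(x,y)\sim b(x)Q(y)$ uniformly in $x$. Since $Q(y)/\log y\ra\infty$, the function $w_0$ decays faster than any power of $y$.

We define
\[
\theta(t)=\int_\T u\,dx,\quad \Theta(t)=\int_0^t\theta\,dt',\quad V(x,t)=\int_0^t(u-\theta)\,dt',\quad \sig(t)=\left[\frac{N(0)}{N(t)}\right]^{2/3}.
\]
The function $\sig\ge1$ is continuous and non-decreasing. We denote by $\bar S,\bar F,\bar f,\bar\La$ the objects of $\S2$ for the field $\theta$. From (\ref{C2}) we have $V=-G*(m-m_0)$. Since $-C\le G(x)\le C/|x|$ and $\int m=M$, there is a constant $C_0$ such that
\be\label{B3}
V<C_0,\qquad \|V(\cdot,t)\|_{L^2}\le C,\qquad \|V(\cdot,t)\|_\infty\le C\left(1+\|m(\cdot,t)\|_\infty^{1/3}\right).
\ee
Lemma 2.3 now implies that
\be\label{C3}
S(x,y,t)\le\bar S(y+C_0,t)\le y+C_0+\Theta(t),\qquad F(x,s,t)\ge\bar F(s,t)-C_0 .
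\ee

\begin{lem}
One has $t\le C\sig^{3/2+\ve}$, $\Theta\le C\sig^{1+\ve}$ and $\|V(\cdot,t)\|_\infty\le C\sig^{1/2+\ve}$, where $\sig=\sig(t)$.
\end{lem}
\begin{proof}
The particles $(x,y)$ alive at time $t$ have measure $N=N(t)$ with respect to $\nu_0\,dx\,dy$. By Markov's inequality and the boundedness of $\nu_0$, each of the three conditions
\[
S(x,y,t)^{3/2}\le\frac{4M}{N},\qquad\int_0^tS(x,y,t')^{3/2}dt'\le\frac{4Mt}{N},\qquad y-f(x,t)\ge cN
\]
fails on a set of measure at most $N/4$. We choose a particle which satisfies them all. By Lemma 2.1 it has $\int_0^tS^{-3/2}dt'=2\log\La\le C\sig^\ve$. The Schwarz inequality then gives $t^2\le Ct\sig^{3/2+\ve}$. From H\"older's inequality,
\[
\Theta(t)+V(x,t)=S-y+\int_0^tS^{-1/2}dt'\le C\sig+Ct^{2/3}\sig^{\ve}.
\]
By (\ref{C3}) we have $m\le C(1+\Theta)^{3/2}$, so $|V|\le C(1+\Theta)^{1/2}$ by (\ref{B3}). The result follows.
\end{proof}

We record two consequences. First, $\sig(t)\ra\infty$ and
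\be\label{D3}
\int_0^\infty[y+\sig(t)]^{-2}dt\le Cy^{-1/3},\qquad y\ge1 .
\ee
Second, by (\ref{C3}) and the rapid decay of $w_0$, large labels carry little volume:
\be\label{E3}
\int_{y\ge K\sig(t)^\ve-C_0}S(x,y,t)^{3/2}\nu_0(x,y)\,dy\le CK^{-1}\sig(t)^{-2},\qquad K\ge1 .
\ee
Here the integral is over the particles alive at time $t$.

\begin{lem}
One has $\bar f(t)\le C\sig(t)^\ve$. If $y\ge\bar f(t)+1$ then
\[
c[y+\sig(t)]^{1-\ve}\le\bar S(y,t)\le C[y+\sig(t)]^{1+\ve}.
\]
\end{lem}
\begin{proof}
Let $y_1=K\sig^\ve$, with $K$ so large that the RHS of (\ref{E3}) is at most $M/2$. Some particle with label less than $y_1-C_0$ then has $S^{3/2}\ge M/2N$. By (\ref{C3}) it follows that $\bar f(t)<y_1$ and $\bar S(y_1,t)\ge c\sig$. If $y\ge2y_1$ then $\bar S(y,t)\ge\max\{y/2,c\sig\}$, since $\bar\La\ge1$. If $y\le2y_1$ then concavity gives $\bar S(y,t)\ge c\sig/y_1$. The upper bound follows from Lemma 3.1.
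\end{proof}

By Lemmas 3.1 and 3.2 there is a constant $y_0$ such that
\be\label{F3}
\|V(\cdot,t')\|_\infty+C_0\le\tfrac12\bar S(y,t')\quad{\rm if\ }\ t'\le t,\ \ y\ge\max\{\bar f(t)+1,y_0\}.
\ee
We fix such $y,t$, and consider the particle at $x$ which has size $\bar S(y,t)$ at time $t$. Its label, and its deviation from the averaged characteristic, are
\[
\Ga(x,y,t)=F(x,\bar S(y,t),t),\qquad \del(t')=S(x,\Ga,t')-\bar S(y,t').
\]
For $t'\le t$ let $P_{t'}$ be the probability measure on $[t',t]$ defined by $P_{t'}([t'',t])=\bar\La(y,t')/\bar\La(y,t'')$. It does not depend on $x$. We put
\[
\del_1(t')=V(x,t')-\int V(x,\cdot)\,dP_{t'} .
\]

\begin{lem}
For $t'\le t$ one has $\del_1(t')\ge-\frac12\bar S(y,t')$ and
\[
0\le\del(t')-\del_1(t')\le C\int_{t'}^t\bar S(y,t'')^{-5/2}\del_1(t'')^2\,dt'' .
\]
\end{lem}
\begin{proof}
The first inequality follows from (\ref{F3}) and $V<C_0$. An integration by parts shows that $\del_1$ solves the linearized equation $\del_1'=\pa_tV-g'(\bar S)\del_1$ with $\del_1(t)=0$. Hence $\del_2=\del-\del_1$ vanishes at time $t$ and satisfies
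\[
\del_2'=\left[g(\bar S+\del_1)-g(\bar S+\del_1+\del_2)\right]-E,\qquad E=g(\bar S+\del_1)-g(\bar S)-g'(\bar S)\del_1 .
\]
The bracket is a positive multiple of $\del_2$, and $0\le E\le C\bar S^{-5/2}\del_1^2$. Integrating backwards from $t$, we find that $0\le\del_2(t')\le\int_{t'}^tE\,dt''$.
\end{proof}

We apply this lemma first in the mean, which improves the bound on $V$.

\begin{lem}
One has
\be\label{G3}
f(x,t)\ge\bar f(t)-C_0,\qquad\int_\T|f(x,t)-\bar f(t)|\,dx\le C .
\ee
As $t\ra\infty$, $Q(\bar f(t))\sim\log[1/N(t)]$. Furthermore
\be\label{H3}
\frac{n(x,t)}{N(t)}\le CN(t)^{b(x)-1-\ve},\qquad \|m(\cdot,t)\|_\infty+\|V(\cdot,t)\|_\infty\le C\sig(t)^\ve .
\ee
\end{lem}
\begin{proof}
The first inequality of (\ref{G3}) is contained in (\ref{C3}). Take $y=\max\{\bar f(t)+1,y_0\}$. Since $P_{t'}$ is independent of $x$, (\ref{B3}) gives $\|\del_1(t')\|_{L^2(\T)}\le C$. Lemmas 3.2, 3.3 and (\ref{D3}) then give $\int|\Ga-y|\,dx\le C$. As $f(x,t)\le\Ga$, we obtain (\ref{G3}).

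It follows that $f(x,t)\le\bar f(t)+C$ on at least half of the open set $\{b<1+\ve\}$. Since $n(x,t)=w_0(x,f(x,t))$, we conclude that
\[
N(t)\ge c\,e^{-(1+2\ve)Q(\bar f(t))},\qquad n(x,t)\le Ce^{-(b(x)-\ve)Q(\bar f(t))}.
\]
As $N\ra0$, this shows that $\bar f\ra\infty$ and $Q(\bar f)\sim\log(1/N)$, and proves the bound on $n$. By (\ref{C3}) and (\ref{E3}) we have $m\le n(\sig^\ve+\Theta)^{3/2}+C$. The remaining bounds follow from Lemma 3.1 and (\ref{B3}).
\end{proof}

We can now apply Lemma 3.3 pointwise.

\begin{lem}
If $y\ge\bar f(t)+1$ then
\be\label{I3}
\bar\La(y,t)\ge cy^{-2}\sig(t)^{1/3}.
\ee
If also $y\ge y_0$ then $|\Ga(x,y,t)-y|\le Cy^{\ve}$ and
\be\label{J3}
\left|\Ga(x,y,t)-y+\int V(x,\cdot)\,dP_0\right|+\left|\log\frac{\pa\Ga(x,y,t)}{\pa y}\right|\le Cy^{-1/3}.
\ee
\end{lem}
\begin{proof}
For bounded $t$, (\ref{I3}) follows from $\bar\La\ge1$. For large $t$ choose $t_1$ with $\sig(t_1)=\sig(t)^{1/2}$. Then $Q(\bar f(t_1))\sim\frac12Q(\bar f(t))$, so $\bar f(t)-\bar f(t_1)\ge1$. Lemmas 2.2 and 3.2 now give (\ref{I3}).

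Lemmas 2.1 and 3.2 imply $\bar\La(y,t')\le C[y+\sig(t')]^2$. With (\ref{I3}) this gives
\[
P_{t'}(\{\sig\ge\lambda\})\le C[y+\sig(t')]^4\lambda^{-1/3},\qquad\lambda\ge1 .
\]
Hence $\int\sig^\ve dP_{t'}\le C[y+\sig(t')]^{12\ve}$ if $\ve<1/6$. As $\ve$ is arbitrary, (\ref{H3}) yields $|\del_1(t')|\le C[y+\sig(t')]^\ve$. By Lemmas 3.2, 3.3 and (\ref{D3}) we have $0\le\del-\del_1\le Cy^{-1/3}$. At $t'=0$ this proves the estimates for $\Ga$. Finally $\pa\Ga/\pa y=\bar\La(y,t)/\La(x,\Ga,t)$ and $\del\ge-\bar S/2$. So (\ref{B2}) and (\ref{D3}) give
\[
\left|\log\frac{\pa\Ga}{\pa y}\right|\le C\int_0^t\bar S^{-5/2}|\del|\,dt'\le Cy^{-1/3}. \qedhere
\]
\end{proof}

We fix $\ve_0\in(0,1/100)$ such that $q(y)=o(y^{1/(8\ve_0)})$ as $y\ra\infty$.

\begin{proposition}
Let $K>0$. As $t_0\ra\infty$,
\be\label{K3}
\log\frac{w(x,\bar S(y,t),t)}{n(x,t_0)}=-b(x)\xi+o(1)(1+|\xi|),\qquad\xi=Q(y)-Q(\bar f(t_0)),
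\ee
uniformly for $x\in\T$, $|Q(\bar f(t))-Q(\bar f(t_0))|\le K$ and $\bar f(t)\le y\le\sig(t_0)^{\ve_0}$. If $T$ is defined by $\sig(T)=\sig(t_0)^{1/2}$, then uniformly in $x$,
\be\label{L3}
f(x,t_0)=\Ga(x,\bar f(t_0),T)+o(1).
\ee
\end{proposition}
\begin{proof}
Write $\sig=\sig(t_0)$. By Lemma 3.4 we have $\sig(t)=\sig^{1+o(1)}$, and for large $t_0$ also $y-1\ge\max\{\bar f(T)+1,y_0\}$. Consider the particle at $x$ which has size $\bar S(y,t)$ at time $t$. By Lemma 2.3(ii) and (\ref{H3}), its size at time $T$ is $\bar S(y,T)+O(\sig^\ve)$. By (\ref{I3}) we have $\bar\La(\cdot,T)\ge c\sig^{1/6-1/50}$ on $[y-1,y+1]$. Hence
\[
F(x,\bar S(y,t),t)=\Ga(x,y',T)\quad{\rm with\ }\ |y'-y|\le\sig^{-1/8},
\]
and $Q(y')-Q(y)=o(1)$ by the choice of $\ve_0$. In particular $f(x,t_0)=\Ga(x,y'',T)$ with $|y''-\bar f(t_0)|\le\sig^{-1/8}$, which with (\ref{J3}) gives (\ref{L3}). Lemma 3.5 and the regular variation of $q$ imply that $\pa_yQ(\Ga(x,y,T))=(1+o(1))q(y)$. Therefore
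\[
Q(\Ga(x,y',T))-Q(\Ga(x,y'',T))=\xi+o(1)(1+|\xi|),
\]
and (\ref{K3}) follows from (\ref{A3}).
\end{proof}

By (\ref{H3}) the probability measure $n(x,t_0)\,dx/N(t_0)$ concentrates on $\{b<1+\ve\}$. We may therefore integrate (\ref{K3}) to obtain, for bounded $\xi$,
\be\label{M3}
W(\bar S(y,t),t)=N(t_0)e^{-\xi+o(1)},\qquad \log\frac{N(t_0)}{N(t)}=Q(\bar f(t))-Q(\bar f(t_0))+o(1).
\ee

\section{A Liouville Theorem}
In this section we classify the solutions of the classical model which will arise as scaling limits. The notation is independent of $\S3$. Let $\theta(t)\ge0$ be measurable and $\xi_0(t)$ be continuous and increasing, for $0<t<\infty$. Let $S(\xi,t)$ be continuous on $\{\xi\ge\xi_0(t)\}$. We write $r=\xi-\xi_0(t)$ and $Z(r,t)=S(\xi,t)$, and assume the following for all $t>0$. \\
{\it (i) For $r>0$ one has $\pa S/\pa t=\theta(t)-g(S)$, and $Z(0,t)=0$. \\
(ii) On $r>0$ the function $Z(\cdot,t)$ is $C^1$, increasing and concave, and $Z_r^{-1/2}$ is concave. \\
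(iii) $|\xi_0(t)-\log t|\le C$ and $Z(1,t)\asymp Z_r(1,t)\asymp t^{2/3}$. \\
(iv) $\theta(t)\int_0^\infty Z(r,t)^{1/2}e^{-r}dr=1$.}

A positive concave function $p(r)$ on $(0,\infty)$ is non-decreasing, and $p(r)/r$ is non-increasing. Hence (ii), (iii) imply
\be\label{A4}
Z(r,t)\le Ct^{2/3}r,\qquad Z_r(r,t)\ge ct^{2/3}r^{-2},\qquad r\ge1 .
\ee
Thus $S(\xi,t)\ra0$ as $t\ra0$ for each fixed $\xi$. Also $\theta\le Ct^{-1/3}$ by (iv), so $S\le Ct^{2/3}$ by (i). The function $B(t)=\lim_{\xi\ra\infty}S(\xi,t)$ therefore satisfies $B\asymp t^{2/3}$, and solves the ODE in (i).

We introduce a time $\tau\in\R$ by $d\tau/dt=\frac12B^{-3/2}\asymp1/t$, and set
\[
\beta=Be^{-\tau},\qquad z=1-\frac SB,\qquad Y=\frac{e^\tau}{B-S}=\frac1{\beta z}.
\]
Let
\[
\chi(z)=\frac{2(1-z)^{-1/2}-2-z}{z^2}=\frac34+\frac58z+\cdots,
\]
and note that all the Taylor coefficients of $\chi$ are positive. From (i) we compute, at fixed $\xi$,
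\be\label{B4}
\frac{d\log\beta}{d\tau}=2\theta B^{1/2}-3,\qquad\frac{\pa\log Y}{\pa\tau}=-z\chi(z),\qquad\frac{\pa\log Y_\xi}{\pa\tau}=z^2\chi'(z).
\ee

\begin{lem}
The function $\log\beta$ is bounded on $\R$. After adding a constant to $\tau$, one has
\be\label{C4}
Y_\xi(\xi,\tau)=\frac12\exp\left[\int_{-\infty}^\tau z^2\chi'(z)\,d\tau'\right],\qquad z=z(\xi,\tau').
\ee
Also $Y(\xi,\tau)\ra\infty$ as $\tau\ra-\infty$.
\end{lem}
\begin{proof}
With $p=S_\xi^{-1/2}$ we have $[(B-S)p]_{\xi\xi}=(B-S)p_{\xi\xi}\le0$ as distributions. So $Y_\xi^{-1/2}=e^{-\tau/2}(B-S)p$ is concave, and consequently so is $Y$. For $\xi_1<\xi_2$ with corresponding values $0<r_1<r_2$ it follows that
\be\label{D4}
1\le\frac{Y(\xi_2,\tau)}{Y(\xi_1,\tau)}\le\frac{r_2}{r_1},\qquad1\le\frac{Y_\xi(\xi_1,\tau)}{Y_\xi(\xi_2,\tau)}\le\left(\frac{r_2}{r_1}\right)^2 .
\ee
If $\xi_1,\xi_2$ are fixed then $r_2/r_1\ra1$ as $\tau\ra-\infty$. Writing $z_j=z(\xi_j,\tau')$, we obtain from (\ref{B4})
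\begin{align}
\log\frac{Y(\xi_2,\tau)}{Y(\xi_1,\tau)}&=\int_{-\infty}^\tau[z_1\chi(z_1)-z_2\chi(z_2)]\,d\tau'\ge\frac34\int_{-\infty}^\tau(z_1-z_2)\,d\tau',\label{E4}\\
\log\frac{Y_\xi(\xi_1,\tau)}{Y_\xi(\xi_2,\tau)}&=\int_{-\infty}^\tau[z_1^2\chi'(z_1)-z_2^2\chi'(z_2)]\,d\tau' .\label{F4}
\end{align}

Choose $\xi_1,\xi_2$ so that $r_1=r\ge1$ and $r_2=2r$ at time $\tau$. At an earlier time $\tau'$ these values lie in $[r,2r+C(1+\tau-\tau')]$. Hence (\ref{A4}) gives $z_1-z_2\ge cr(r+\tau-\tau')^{-2}$, and the RHS of (\ref{E4}) is bounded below by a positive constant. Thus doubling $r$ reduces $z$ by a fixed factor. We conclude that for some $\lambda>0$,
\[
z\le\min\{1-c,\ Cr^{-\lambda}\},\qquad r\ge1 .
\]
The integrand in (\ref{F4}) is then at most $Cr^{-\lambda}(z_1-z_2)$. By (\ref{D4}) and (\ref{E4}), its integral is at most $Cr^{-\lambda}$. Summing over $r,2r,4r,\dots$, we see that $A=\lim_{\xi\ra\infty}Y_\xi$ is positive and
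\be\label{G4}
0\le\log(Y_\xi/A)\le Cr^{-\lambda},\qquad r\ge1 .
\ee
Letting $\xi\ra\infty$ in the integrated form of (\ref{B4}) shows that $A$ is independent of $\tau$. A translation of $\tau$ makes $A=1/2$. At $r=1$ we have $Y_\xi=e^\tau S_\xi/(B-S)^2\asymp1/\beta$ by (iii) and (\ref{A4}), so $\beta\asymp1$. For fixed $\xi$ we have $r\ra\infty$ as $\tau\ra-\infty$. Hence $Y=1/(\beta z)\ra\infty$, and (\ref{C4}) follows from (\ref{B4}), (\ref{G4}).
\end{proof}

Equations (\ref{B4}), (\ref{C4}) and (iv) amount to a differential delay equation for $\beta$. We show, as in \cite{yorke,cd1}, that its solution is driven inwards from its extreme values. The extremal property needed in \cite{cd1} was obtained by optimal control. Here a change of variable suffices.

\begin{proposition}
Assume (i)--(iv). Then $Z(r,t)=s_*(t)R(r)^2$ and $\theta(t)=\frac32s_*(t)^{-1/2}$, where $R(r)$ is defined by $\Psi(R(r))=e^{-r}$.
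\end{proposition}
\begin{proof}
From (\ref{D1}) we have $3R^2R'=(1-R)^2(2+R)=2-3R+R^3$. This has two consequences. The function $\zeta=1-R^2$ satisfies
\be\label{H4}
\int_{\zeta(r)}^1\frac{3\,dz}{2z^2\chi(z)}=r ,
\ee
and $(R^3e^{-r})'=(2-3R)e^{-r}$. By the latter, the strictly increasing function $k(\beta)=\int_0^\infty R(\beta r)e^{-r}dr$ has $k(1)=2/3$.

Let $\beta_+=\sup\beta$ and $\beta_-=\inf\beta$. For fixed $\xi$ we use $Y'=Y(\xi,\tau')$ as the variable of integration in (\ref{C4}). By (\ref{B4}) this gives
\[
\log(2Y_\xi)=\int_Y^\infty\psi\left(\frac1{\beta(\tau')Y'}\right)\frac{dY'}{Y'},\qquad\psi(z)=\frac{z\chi'(z)}{\chi(z)} .
\]
The function $\psi$ is increasing, since a power series with positive coefficients is log-convex in $\log z$. We may therefore bound the integral by replacing $\beta(\tau')$ with $\beta_\pm$, after which it can be evaluated. With $z_\pm=1/(\beta_\pm Y)=\beta z/\beta_\pm$, the result is $Y_\xi\ge\frac23\chi(z_+)$, and $Y_\xi\le\frac23\chi(z_-)$ wherever $z_-<1$. Equivalently,
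\[
-\frac{\pa z_+}{\pa r}\ge\frac23\beta_+z_+^2\chi(z_+),\qquad-\frac{\pa z_-}{\pa r}\le\frac23\beta_-z_-^2\chi(z_-)\quad{\rm if\ }z_-<1 .
\]
At $r=0$ we have $z_+\le1\le z_-$. It follows from (\ref{H4}) that
\be\label{I4}
\frac{\beta_-}{\beta(\tau)}\,\zeta(\beta_-r)\le z\le\frac{\beta_+}{\beta(\tau)}\,\zeta(\beta_+r).
\ee

Condition (iv) reads $1/(\theta B^{1/2})=\int_0^\infty(1-z)^{1/2}e^{-r}dr$. Suppose $\beta_+>1$, so $k(\beta_+)>2/3$. By (\ref{I4}) and (\ref{B4}) there is $\eta>0$ such that $d\log\beta/d\tau\le-\eta$ whenever $\beta>\beta_+-\eta$. Following $\beta$ backwards from such a time, we find that it is unbounded. This contradicts Lemma 4.1, so $\beta_+\le1$. In the same way $\beta_-\ge1$. Hence $\beta\equiv1$, $z=\zeta(r)$ and $\theta=\frac32B^{-1/2}$. Finally $dB/dt=\frac12B^{-1/2}$ and $B(0+)=0$ give $B=s_*$.
\end{proof}

\section{Global Asymptotic Stability}
We return to the notation of $\S3$, and define
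\[
\ell(t)=1/q(\bar f(t)),\qquad Z(r,t)=\bar S(\bar f(t)+r\ell(t),t),\quad r\ge0 .
\]
For bounded $r$ we have $Q(\bar f+r\ell)-Q(\bar f)\ra r$ as $t\ra\infty$. Hence (\ref{K3}), (\ref{M3}) imply, uniformly in $x$ and for bounded $r$,
\be\label{A5}
\frac{w(x,Z(r,t),t)}{n(x,t)}\ra e^{-b(x)r},\qquad\frac{W(Z(r,t),t)}{N(t)}\ra e^{-r}.
\ee

\begin{lem}
For large $t$ one has $Z(1,t)\asymp Z_r(1,t)\asymp\sig(t)\asymp t^{2/3}$. For $\gamma=1/2,\ 3/2$ and $K\ge1$,
\be\label{B5}
\int_{KZ(1,t)}^\infty s^{\gamma-1}w(x,s,t)\,ds\le CK^{-2}n(x,t)Z(1,t)^\gamma+C\sig(t)^{-2}.
\ee
Furthermore, uniformly in $x$ as $t\ra\infty$,
\be\label{C5}
u(x,t)\int_0^\infty Z(r,t)^{1/2}e^{-r}dr\ra1 .
\ee
\end{lem}
\begin{proof}
Let $y=\bar f+r\ell$ and $\xi=Q(y)-Q(\bar f)$. Since $yq(y)\ra\infty$, we have $\log(y/\bar f)\le\xi/32$ for large $t$. Thus $q\ge\frac12e^{-\xi/16}q(\bar f)$ on $[\bar f,y]$, and so $r\le2\xi e^{\xi/16}\le Ce^{\xi/8}$. If $y\le\sig^{\ve_0}$ then (\ref{K3}) gives $w(x,Z(r,t),t)\le Cnr^{-4}$. By concavity $Z(r,t)\le rZ(1,t)$ for $r\ge1$. Therefore $w(x,s,t)\le Cn[Z(1,t)/s]^4$ for $s\le\bar S(\sig^{\ve_0},t)$. Larger sizes are controlled by (\ref{C3}), (\ref{E3}), and (\ref{B5}) follows. From (\ref{A5}) and (\ref{B5}) we have $M\asymp NZ(1,t)^{3/2}$, that is $Z(1,t)\asymp\sig(t)$.

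Define $t_1<t$ by $\bar f(t_1)=\bar f(t)-\ell(t)$, and take $y=\bar f(t)+\ell(t)$. By (\ref{M3}), $N(t_1)/N(t)\ra e$. For $t_1\le t'\le t$ we have $y=\bar f(t')+r\ell(t')$ with $1/2\le r\le3$, so $\bar S(y,t')\asymp\sig(t)$. Lemmas 2.1 and 2.2 now give
\[
Z_r(1,t)=\ell(t)\bar\La(y,t)\asymp\sig(t).
\]
We apply this at time $t_1$ as well, and use the concavity of $Z_r^{-1/2}$, to get $\ell(t)\bar\La(y,t_1)\ge c\sig(t)$. Hence $\bar\La(y,t)\le C\bar\La(y,t_1)$, which by (\ref{B2}) means that $t-t_1\le C\sig(t)^{3/2}$. On the other hand, the particle with label $\bar f(t)$ has size at least $c\sig(t)$ at time $t_1$ and vanishes at time $t$. Since $\pa_t\bar S^{3/2}\ge-3/2$, this gives $t-t_1\ge c\sig(t)^{3/2}$. Iterating backwards from $t$ and summing a geometric series, we obtain $t\asymp\sig^{3/2}$.

From (\ref{A5}) and (\ref{B5}) we have
\[
\frac1N\int_\T\rho\,dx\sim\int_0^\infty Z(r,t)^{1/2}e^{-r}dr\asymp\sig^{1/2}.
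\]
Integration of (\ref{B1}) shows that $N/\int\rho\,dx$ lies between $\min u$ and $\max u$. By (\ref{H3}) and $\rho\le m^{1/3}n^{2/3}$,
\[
\osc_\T u\le C\|\Delta u\|_\infty\le C\sig^{-1+\ve}\left(\sig^{-1/2}+\osc_\T u\right).
\]
Hence $\osc_\T u=o(\sig^{-1/2})$, which proves (\ref{C5}).
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Given $t_j\ra\infty$, we set $\ell_j=\ell(t_j)$ and
\begin{gather*}
S_j(\xi,t)=t_j^{-2/3}\bar S(\bar f(t_j)+\xi\ell_j,t_jt),\qquad\theta_j(t)=t_j^{1/3}\theta(t_jt),\\
\xi_j(t)=[\bar f(t_jt)-\bar f(t_j)]/\ell_j .
\end{gather*}
Then $S_j$ solves (\ref{A2}) with field $\theta_j$, and vanishes at $\xi=\xi_j(t)$. Since $N(t)\asymp1/t$, it follows from (\ref{M3}) that for each fixed $t$,
\[
\limsup_{j\ra\infty}|\xi_j(t)-\log t|\le C,\qquad\ell(t_jt)/\ell_j\ra1,
\]
with $C$ independent of $t$.

By Lemmas 2.1 and 5.1 we can pass to a subsequence with two properties. First, $\theta_j$ converges weak-$*$ in $L^\infty_{\rm loc}(0,\infty)$. Second, for each integer $k\ge1$, $S_j(\cdot,1/k)$ converges locally uniformly on $\xi>C-\log k$ to a strictly increasing function. By Lemma 2.3(ii), the backward flow maps from time $t$ to time $1/k$ converge uniformly on $s\ge0$. For $k$ large, $\xi_j(t)$ and $S_j(\cdot,t)$ are determined by these maps together with $S_j(\cdot,1/k)$. Hence they converge, and their limits satisfy condition (i) of $\S4$. Conditions (ii), (iii) pass to the limit from Lemmas 2.1 and 5.1. By (\ref{C5}) and dominated convergence, $\theta_j$ converges pointwise and (iv) holds.

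Proposition 4.1 identifies the limit. Taking $t=1$, and recalling that the sequence $t_j$ was arbitrary, we conclude that
\[
Z(r,t)/s_*(t)\ra R(r)^2,\qquad r\ge0 .
\]
Together with (\ref{A5}) this gives the limits of $W/N$ and $w/n$. They are uniform in $R$ because the functions are monotone and the limits continuous. The limit of $u$ follows from (\ref{C5}), and that of $tN(t)$ from (\ref{B5}) and the conservation of $M$. Finally (\ref{B5}) implies
\be\label{D5}
m(x,t)\le Cn(x,t)/N(t)+C\sig(t)^{-2},
\ee
so the last assertion follows from (\ref{H3}).
\end{proof}

\section{A Delay Equation for the Volume}
In this section $b\equiv1$ and $q(y)\ra\mu<\infty$. We put
\[
a(x,y)=w_0(x,y)\Big/\int_\T w_0(x',y)\,dx',\qquad\varphi(t)=(\log t)^{3/2},
\]
and write $m(t)$ for $m(\cdot,t)$. For the proof of Theorem 1.4 we need a version of (\ref{F1}) in which $a(x,y)$ need not converge.

\begin{proposition}
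Suppose $a(x,y)\asymp1$. Then $m$ is bounded, and $\|m(t')-m(t)\|_\infty\ra0$ if $t\ra\infty$ with $t'\asymp t$. Moreover
\be\label{A6}
\lim_{t\ra\infty}\left\|m(t)-\cT_{a(\cdot,\bar f(t))}\big(m(\varphi(t))\big)\right\|_\infty=0 .
\ee
If $\mu>0$ then $\bar f(t)\sim\mu^{-1}\log t$.
\end{proposition}
\begin{proof}
The last assertion follows from Lemma 3.4 and $N\asymp1/t$. By (\ref{A3}), as $y\ra\infty$,
\be\label{B6}
w_0(x,y-h)=w_0(x,y)e^{\mu h+o(1)}\quad{\rm uniformly\ in\ }x{\rm\ and\ for\ bounded\ }h .
\ee
Hence (\ref{G3}) gives $n(x,t)\le C\int w_0(x',\bar f(t))\,dx'\le CN(t)$. By (\ref{D5}) and (\ref{B3}), both $m$ and $V$ are bounded. Theorem 1.2 and (\ref{B5}) then show that
\be\label{C6}
m(x,t)=Mn(x,t)/N(t)+o(1).
\ee
If $t'\asymp t$, then (\ref{K3}), (\ref{M3}) give $n(x,t')/N(t')\sim n(x,t)/N(t)$ uniformly in $x$. Thus $m(t')-m(t)\ra0$ uniformly, and the same is true of $V$.

Let $y=\bar f(t)$ and $\sig(T)=\sig(t)^{1/2}$, so $T\asymp t^{1/2}$ and $y\le Ct^\ve$. From (\ref{J3}) and (\ref{L3}) we have
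\[
f(x,t)=y-\int V(x,\cdot)\,dP_0+o(1),\qquad P_0([t',T])=1/\bar\La(y,t').
\]
Lemma 5.1 gives $\Theta(t')\le C(1+t')^{2/3}$, and so
\[
y^{3/2}-3t'/2\le\bar S(y,t')^{3/2}\le C(y^{3/2}+t').
\]
By (\ref{B2}), for fixed $K\ge3$ and large $t$,
\[
\log\bar\La(y,y^{3/2}/K)\le C/K,\qquad\log\bar\La(y,Ky^{3/2})\ge c\log K .
\]
Therefore $P_0$ has mass at most $CK^{-c}$ outside $[y^{3/2}/K,Ky^{3/2}]$. We conclude that $f(x,t)=y-V(x,y^{3/2})+o(1)$. If $\mu>0$ then $y^{3/2}\asymp\varphi(t)$. So for every $\mu\ge0$, (\ref{B6}) yields
\[
n(x,t)=w_0(x,\bar f(t))\exp\left[\mu V(x,\varphi(t))+o(1)\right].
\]
Since $V=-G*(m-m_0)$, this and (\ref{C6}) give (\ref{A6}).
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
The limit (\ref{F1}) is a special case of (\ref{A6}). Let $p\ge0$ with $\int p=M$. The function $-G*(p-m_0)$ has mean zero and is at most $C_1\|m_0\|_\infty$, where $C_1$ is an absolute constant. By Jensen's inequality,
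\[
\|\cT_a(p)\|_\infty\le M\,\frac{\max a}{\min a}\,\exp\left[C_1\mu\|m_0\|_\infty\right].
\]
This proves the last assertion of the theorem. Convolution with $G$ is compact from $L^2(\T)$ to $C(\T)$, so Schauder's theorem gives a fixed point $m_*$. If $p,p'$ are both fixed points then
\[
\int_\T(p-p')(\log p-\log p')\,dx=-\mu\int_\T(p-p')\,G*(p-p')\,dx\le0,
\]
and hence $p=p'$.

The derivative of $\cT_a$ is
\be\label{D6}
D\cT_a(p)h=-\mu\,\cT_a(p)\left[G*h-\frac1M\int_\T\cT_a(p)\,G*h\,dx\right].
\ee
Since $\|G*h\|_{L^2}\le\|h\|_{L^2}/4\pi^2$, its norm on $L^2$ is at most $\mu\|\cT_a(p)\|_\infty/4\pi^2$. If (\ref{G1}) holds, $\cT_a$ is therefore a strict contraction on $\{p\ge0,\ \int p=M\}$. Then (\ref{F1}) forces $\limsup_{t\ra\infty}\|m(t)-m_*\|_{L^2}=0$. A second use of (\ref{F1}) gives uniform convergence.
\end{proof}

\begin{proof}[Proof of Theorem 1.4]
By compactness and uniqueness, $m_*\in C(\T)$ depends continuously on $\al$. Hence so does $\kappa$, and $\{\kappa>1\}$ is open. To bound $\kappa$ from below we use a standard test function. Let $K$ be such that every ball in $\T$ is covered by $K$ balls of half its radius. Choose $l\le1$ so that the largest $m_*$-measure of a ball of radius $l$ is $M/2K$, and let $x_0$ be the center of such a ball. The ball of radius $2l$ about $x_0$ has measure at most $M/2$. The function $\phi=\min\{1,(2-|x-x_0|/l)_+\}$ then satisfies $\int m_*(\phi-\langle\phi\rangle)^2\ge M/4K$ and $\int|\nabla\phi|^2\le Cl$. Thus $\kappa\ge c\mu M$ with $c$ absolute.

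Now fix $\al_0$ with $\kappa=\kappa(\al_0)>1$, and let $m_*$ be its fixed point. We give $\{h\in L^2:\int h=0\}$ the inner product $\int hh'/m_*$. By (\ref{D6}), the operator $L=-D\cT_a(m_*)$ is compact, self-adjoint and positive on this space. For $\phi=G*h$ the equation $Lh=\lambda h$ reads $\mu m_*(\phi-\langle\phi\rangle)=-\lambda\Delta\phi$, so the largest eigenvalue is $\kappa$. Let $h_*$ be a corresponding eigenfunction, which is continuous. Let $\Pi$ be the orthogonal projection onto the eigenspace, and $\mathcal C$ the cone $\{\|h-\Pi h\|\le\|\Pi h\|\}$.

There is a spectral gap below $\kappa$. Hence every operator close enough to $-L$ maps $\mathcal C$ into itself, and on $\mathcal C$ it multiplies $\|\Pi h\|$ by at least $(1+\kappa)/2$. We apply this to averages of $D\cT$ along line segments. It follows that the statement below holds for all small $\eta_0>0$, and all maps $\cT$ of the form (\ref{E1}) whose parameters $a,m_0$ are close enough to those of $\al_0$. \\
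$(*)$ {\it If two forward orbits $p_k,p_k'$, $k\ge0$, of $\cT$ stay uniformly within $\eta_0$ of $m_*$, and $p_0'-p_0\in\mathcal C$, then $p_0'=p_0$.}

Let $\mathcal B$ be a small closed ball about $\al_0$, on which $(*)$ applies and the fixed points are within $\eta_0/2$ of $m_*$. For integers $i\ge1$ put
\[
\mathcal A_i=\{\al\in\mathcal B:\ \|m(t)-m_*\|_\infty\le\eta_0\ {\rm\ for\ all\ }t\ge i\}.
\]
These sets are closed by Theorem 1.1. Suppose $\al\in\mathcal B$ and $m(t)$ converges as a distribution. Since $m$ is bounded, (\ref{F1}) shows that it converges uniformly to the fixed point, so $\al$ lies in some $\mathcal A_i$. As $\mathcal X$ is separable, it suffices to show that each $\mathcal A_i$ has empty interior.

Suppose $\al$ is an interior point of $\mathcal A_i$. Let $\omega_0$ be smooth and supported in $[1,3]$, with $0\le\omega_0\le1$ and $\omega_0(2)=1$. Choose $y_1\ge2$, and let $y_{j+1}$ be the $j$-fold iterated exponential of $y_j$. For small $\eta>0$ we consider the data
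\[
\nu_0(x,y)=\al(x,y)\exp\left[-\mu y+\eta\,\omega(y)\frac{h_*(x)}{m_*(x)}\right],\qquad\omega(y)=\sum_{j\ge1}\omega_0(y/y_j).
\]
Truncating the sum gives elements of $\mathcal A_i$, and the truncated data converge in the norm of (\ref{C1}). Hence the solution with these data also satisfies $\|m(t)-m_*\|_\infty\le\eta_0$ for $t\ge i$. Since $\omega'(y)\ra0$, we have uniformly in $x$
\[
w_0(x,y)\sim\mu^{-1}\al(x,\infty)\exp\left[-\mu y+\eta\,\omega(y)h_*(x)/m_*(x)\right].
\]
Proposition 6.1 therefore applies. Let $\cT$ be the map (\ref{E1}) for this solution, with $a$ proportional to $\al(\cdot,\infty)$.

Define $t_j,t_j'$ by $\bar f(t_j)=y_j$ and $\bar f(t_j')=2y_j$. By (\ref{A6}) and compactness we may pass to a subsequence along which, for every $k\ge0$,
\[
m(\varphi^{-k}(t_j))\ra p_k,\qquad m(\varphi^{-k}(t_j'))\ra p_k'\qquad{\rm uniformly}.
\]
Here $\varphi^{-k}$ is the $k$th iterate of $\varphi^{-1}(t)=\exp(t^{2/3})$. For $k\ge1$ and $j$ large, the values of $\bar f$ at these times lie in $(3y_j,y_{j+1})$, where $\omega=0$. So (\ref{A6}) shows that $p_k$ and $p_k'$ are orbits of $\cT$, and they stay within $\eta_0$ of $m_*$.

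On the other hand $\varphi(t_j')\asymp\varphi(t_j)$, so $m(\varphi(t_j'))-m(\varphi(t_j))\ra0$. Since $\omega(y_j)=0$ and $\omega(2y_j)=1$, (\ref{A6}) gives
\[
p_0'=M\,\frac{p_0\,e^{\eta h_*/m_*}}{\int_\T p_0\,e^{\eta h_*/m_*}\,dx}=p_0+\eta\left[h_*+O(\eta_0+\eta)\right].
\]
The implied constant depends only on $m_*$ and $h_*$. If $\eta_0$ and $\eta$ are small, then $p_0'-p_0$ is a non-zero element of $\mathcal C$. This contradicts $(*)$.
\end{proof}

\end{document}
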